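\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ext}{\mathsf{E}}
\newcommand{\tu}{\tilde u}
\newcommand{\te}{\tilde\eta}
\newcommand{\trho}{\tilde\rho}
\newcommand{\tp}{\tilde p}
\newcommand{\tb}{\tilde b}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\tP}{\tilde P}
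\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}

\title{Weak--strong uniqueness for an undamped hyperelastic body in a viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider a hyperelastic body of full dimension that moves, with large deformations, in an incompressible or a barotropic compressible Navier--Stokes fluid in two or three dimensions. The body has neither viscosity nor higher-gradient terms. We prove that a finite-energy weak solution whose interface remains Lipschitz coincides with the strong solution for the same data, and we give a stability estimate in the energy norm. The strain of the weak solution need not be bounded. The stored energy has to be strongly quasiconvex along the strong solution, and no stability condition is imposed at the boundary of the body. We then treat the viscoelastic second-grade regularization of the model, with parameter $\kappa$. Without any assumption of uniform regularity of the interface, its weak solutions converge to the strong solution at the rate $\sqrt\kappa$ and stay free of contact. Both results follow from a relative energy inequality whose comparison velocity is Eulerian in the fluid and Lagrangian in the body.
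\end{abstract}

\tableofcontents

\section{Introduction}
Heart valves, cells and soft tissue undergo large deformations while they are surrounded by a viscous fluid. The basic model for such a motion couples nonlinear elastodynamics to the Navier--Stokes equations across an interface that is itself unknown.

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be the container and let $Q\Subset\Omega$ be the reference configuration of the body, with boundary $\Gamma$ and outer unit normal $N$. The deformation is $\eta(t):Q\to\Omega$, and the fluid fills $\Omega_t=\Omega\setminus\eta(t,\overline Q)$. For $t\in(0,T)$ the system reads
\begin{subequations}\label{system}
\begin{align}
\partial_t\rho+\dv(\rho u)&=0&&\text{in }\Omega_t,\label{mass}\\
\partial_t(\rho u)+\dv(\rho u\otimes u)&=\dv\sigma,\qquad\sigma=\A\nabla u-p\,\mathbb I&&\text{in }\Omega_t,\label{momentum}\\
\rho_s\partial_t^2\eta&=\dv DW(\nabla\eta)&&\text{in }Q,\label{solid}\\
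u\circ\eta&=\partial_t\eta&&\text{on }\Gamma,\label{noslip}\\
(\sigma\circ\eta)\cof(\nabla\eta)N&=DW(\nabla\eta)N&&\text{on }\Gamma,\label{traction}\\
u&=0&&\text{on }\partial\Omega,\label{wall}
\end{align}
\end{subequations}
with initial values $(\rho_0,\rho_0u_0,\eta_0,\eta_1)$ for $(\rho,\rho u,\eta,\partial_t\eta)$.

Equations \eqref{mass}--\eqref{momentum} are the balances of mass and momentum for the fluid, with density $\rho$, velocity $u$, pressure $p$ and viscous stress $\A\nabla u$. We treat two cases together:
\begin{itemize}
\item[(I)] the fluid is incompressible: $\rho\equiv\rho_f>0$, $\dv u=0$, and $p$ is a Lagrange multiplier;
\item[(C)] the fluid is compressible: $p=\rho^\gamma$ with $\gamma>1$.
\end{itemize}
Equation \eqref{solid} is the quasilinear wave system of elastodynamics, with constant density $\rho_s>0$ and stored energy $W$. Equations \eqref{noslip} and \eqref{traction} state that velocity and traction are continuous across the interface.

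Set $H(\rho):=\rho^\gamma/(\gamma-1)$ in case (C) and $H:=0$ in case (I). The total energy and the dissipation are
\begin{equation}\label{energy}
\cE(t):=\int_{\Omega_t}\frac\rho2|u|^2+H(\rho)\dd x+\int_Q\frac{\rho_s}2|\partial_t\eta|^2+W(\nabla\eta)\dd a,
\qquad
\cD(t):=\int_{\Omega_t}\A\nabla u:\nabla u\dd x,
\end{equation}
and smooth solutions satisfy $\cE'+\cD=0$.

Local strong solutions of \eqref{system} were constructed for Saint Venant--Kirchhoff materials by Coutand and Shkoller \cite{CS} in case (I) and by Boulakia and Guerrero \cite{BG} in case (C). Their uniqueness statements compare two solutions of high Sobolev regularity. For large data, weak solutions up to the first contact were constructed in \cite{BKS,BrKS} after adding a viscosity and a second-gradient energy to the body. This leaves two questions. Is a strong solution unique among weak solutions with $\cE'+\cD\le0$? Do weak solutions of the regularized model approximate it when the added terms are small?

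For the two media separately, the first question is answered by the relative energy method \cite{Daf79}. We refer to \cite{FJN} for compressible fluids and to \cite{Daf86,DST,KS} for elastodynamics. For coupled problems there are uniqueness and weak--strong uniqueness theorems for rigid bodies \cite{GS,CNM,KNP}, plates \cite{SS,Tri} and shells \cite{BMSS,NM,BN}. To our knowledge, neither question has been answered for a deformable body of full dimension.

There are two obstacles. First, the results for rigid bodies, plates and shells transform one solution to the fluid domain of the other. The error of this change of variables is controlled by the rigid motion or by a bending energy, whereas here the energy controls the difference of the two interfaces only in a trace norm such as $H^{1/2}(\Gamma)$. One cannot simply compare the Eulerian velocities on all of $\Omega$ either, because the gradient of the strong velocity jumps across its own interface. For two viscous fluids, Fischer and Hensel \cite{FH} compensate such a jump by a corrector that is controlled through surface tension, which is absent from \eqref{system}. Second, $W$ is not convex. On a body whose boundary is free to move, even the linearized elastic energy is coercive only under an additional condition at the boundary \cite{SiSp}.

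Our goal is to answer both questions. Let $(\trho,\tu,\te)$ be a strong solution, with the fluid variables extended smoothly across the interface. We compare the velocity of a weak solution with $\tu$ in the fluid and with
\begin{equation}\label{comparison}
\varphi:=\partial_t\te+\tu\circ\eta-\tu\circ\te
\end{equation}
in the body. This pair is continuous across the interface of the weak solution, and its correction term lives in the body, where the elastic energy controls it. No change of variables in the fluid is needed. To deal with the second obstacle, we add a large multiple of $\|\eta-\te\|_{H^{1/2}(\Gamma)}^2$ to the relative energy. This makes the functional coercive under an interior condition on $W$ alone, and by \eqref{noslip} the growth of the added term is controlled by the viscosity of the fluid.

Theorem \ref{thm:ws} gives weak--strong uniqueness and stability for finite-energy weak solutions with a uniformly Lipschitz interface. This hypothesis gives the no-slip condition a meaning in the sense of traces. A comparable hypothesis occurs for shells, where for instance \cite{BN} assumes a $C^1$ bound on the displacement. We do not treat interfaces that lose their Lipschitz bound, and we do not claim that weak solutions of \eqref{system} exist for large data. Theorem \ref{thm:limit} gives the convergence of the regularized model, and there the uniform Lipschitz bound is proved. In case (C) it applies to the solutions of \cite{BrKS}, see Corollary \ref{cor:BrKS}.

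\section{Notation, assumptions and notions of solution}

\subsection{General notation}
We write $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv\sigma)_i=\sum_j\partial_j\sigma_{ij}$, and $M_{\rm sym}$ is the symmetric part of a matrix $M$. Points of $Q$ are denoted by $a$. The same symbol is used for spaces of scalar and of vector-valued functions. For an open set $U$ let
\[
\X(U):=C([0,T];C^1(\overline U))\cap H^1(0,T;C(\overline U)),
\]
where $C(\overline U)$ and $C^1(\overline U)$ carry the supremum norms. Constants $c,C>0$ may depend on the domains, the constitutive data, $T$, the strong solution, and the numbers $L$ and $M$ introduced below. They never depend on the regularization parameter $\kappa$.

The vector $\cof(\nabla X)N$ involves only tangential derivatives of $X$. It is therefore defined for every Lipschitz map $b:\Gamma\to\R^d$, and we denote it by $n[b]$. The Piola identity gives
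\begin{equation}\label{piola}
\int_Q\cof\nabla X:\nabla Y\dd a=\int_\Gamma n[X|_\Gamma]\cdot Y\dd S\qquad\text{for }X\in W^{1,\infty}(Q),\ Y\in H^1(Q).
\end{equation}
We fix a linear right inverse $\Ext$ of the trace operator that is bounded from $H^{1/2}(\Gamma)$ to $H^1(Q)$ and from $W^{1,\infty}(\Gamma)$ to $W^{1,\infty}(Q)$. The usual extension, which at distance $s$ from $\Gamma$ mollifies the boundary values at scale $s$, has both properties.

\subsection{General assumptions}
\begin{assump}[on the domains]\label{ass:dom}
The sets $Q\Subset\Omega\subset\R^d$, $d\in\{2,3\}$, are smooth bounded domains, and $D:=\Omega\setminus\overline Q$ is connected.
\end{assump}

\begin{assump}[on the viscosity]\label{ass:visc}
The map $\A:\R^{d\times d}\to\R^{d\times d}$ is linear, and $\A M:M\ge\nu|M_{\rm sym}|^2$ for some $\nu>0$ and all $M$.
\end{assump}

\begin{assump}[on the stored energy]\label{ass:W}
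The function $W\in C^3(\R^{d\times d})$ is nonnegative, and $|DW(F)|\le C(1+|F|^{m-1})$ for some $m\ge2$.
\end{assump}

These three assumptions are in force throughout. We set
\[
V(A):=|A|^2+|A|^m,\qquad G(F,A):=W(F+A)-W(F)-DW(F):A,
\]
and use $V$ for vectors as well. Then
\[
\partial_AG=DW(F+A)-DW(F),\qquad\partial_FG=DW(F+A)-DW(F)-D^2W(F)A .
\]
Taylor's formula for $|A|\le1$ and the growth condition for $|A|\ge1$ show that, for $F$ in a bounded set and all $A$,
\begin{equation}\label{Gbounds}
|\partial_AG(F,A)|\le C(|A|+|A|^{m-1}),\qquad|G(F,A)|+|\partial_FG(F,A)|\le CV(A).
\end{equation}

\subsection{Weak solutions of system \eqref{system}}
\begin{defi}[Lipschitz interface]\label{def:adm}
A map $b:\Gamma\to\Omega$ is \emph{$L$-admissible} if there is an $L$-bi-Lipschitz homeomorphism $\Phi$ of $\overline\Omega$ with $\Phi=b$ on $\Gamma$ and $\Phi=\mathrm{id}$ on $\partial\Omega$. The \emph{fluid domain} of $b$ is $\Phi(D)$. For $w\in H^1(\Phi(D))$ we denote by $w\circ b$ the trace of $w\circ\Phi$ on $\Gamma$.
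\end{defi}

The fluid domain is the component of $\Omega\setminus b(\Gamma)$ adjacent to $\partial\Omega$, so it does not depend on $\Phi$. Neither does $w\circ b$, since functions that are continuous up to the boundary are dense in $H^1(\Phi(D))$.

\begin{defi}[Weak solutions]\label{def:weak}
A triple $(\rho,u,\eta)$ is a \emph{weak solution of \eqref{system} on $[0,T]$ with interface constant $L$} if its initial data have finite energy and the following holds.

\noindent 1. Regularity. We have $\eta\in L^\infty(0,T;W^{1,m}(Q))\cap W^{1,\infty}(0,T;L^2(Q))$ and $\eta(0)=\eta_0$. For every $t$ the trace $b(t):=\eta(t)|_\Gamma$ is $L$-admissible, with fluid domain $\Omega_t$. The functions $\rho\ge0$ and $u$ are measurable on $\bigcup_t\{t\}\times\Omega_t$, with $\int_0^T\|u\|_{H^1(\Omega_t)}^2\dd t<\infty$ and $u=0$ on $\partial\Omega$.

\noindent 2. No-slip condition. We have $b(t)=b(0)+\int_0^tu(s)\circ b(s)\dd s$ in $L^2(\Gamma)$.

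\noindent 3. Mass balance. In case (I), $\rho\equiv\rho_f$ and $\dv u=0$. In case (C), for all $f\in\X(\R^d)$ and a.e.\ $t$,
\begin{equation}\label{weakmass}
\Big[\int_{\Omega_s}\rho f\dd x\Big]_0^t=\int_0^t\!\!\int_{\Omega_s}\rho\,(\partial_tf+u\cdot\nabla f)\dd x\dd s .
\end{equation}

\noindent 4. Momentum balance. Let $\xi\in\X(\R^d)$ vanish on $\partial\Omega$, with $\dv\xi=0$ in $\Omega$ in case (I). Let $\psi\in\X(Q)$ vanish on $\Gamma$, and set $\varphi:=\xi\circ\eta+\psi$. Then for a.e.\ $t$
\begin{equation}\label{weakmom}
\begin{aligned}
\Big[\int_{\Omega_s}\rho u\cdot\xi\dd x+\int_Q\rho_s\partial_t\eta\cdot\varphi\dd a\Big]_0^t
&=\int_0^t\!\!\int_{\Omega_s}\rho u\cdot(\partial_t\xi+(u\cdot\nabla)\xi)+\rho^\gamma\dv\xi-\A\nabla u:\nabla\xi\dd x\dd s\\
&\quad+\int_0^t\!\!\int_Q\rho_s\partial_t\eta\cdot\partial_t\varphi-DW(\nabla\eta):\nabla\varphi\dd a\dd s,
\end{aligned}
\end{equation}
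where the pressure term is absent in case (I).

\noindent 5. Energy inequality. For a.e.\ $t$,
\begin{equation}\label{weakenergy}
\cE(t)+\int_0^t\cD\dd s\le\cE(0).
\end{equation}
All values at time $0$ are computed from the initial data.
\end{defi}

\begin{remark}
Only the boundary values of $\eta$ are required to be Lipschitz. Inside the body $\nabla\eta$ may be unbounded and discontinuous. The interface need not be a graph over $\Gamma$, and $L$ may be large.
\end{remark}

\subsection{Strong solutions of system \eqref{system}}
\begin{defi}[Strong solutions]\label{def:strong}
A solution $(\trho,\tu,\tp,\te)$ of \eqref{system} on $[0,T]$, with fluid domains $\tilde\Omega_t$, is \emph{strong} if the following holds.

\noindent 1. We have $\te\in W^{j,\infty}(0,T;H^{4-j}(Q))$ for $j=0,1,2$. Each $\te(t)$ extends to a bi-Lipschitz homeomorphism $\tilde\Phi_t$ of $\overline\Omega$ that is the identity on $\partial\Omega$, with a constant independent of $t$.

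\noindent 2. The velocity extends to $\tu\in L^2(0,T;H^4(\R^d))\cap H^1(0,T;H^3(\R^d))$.

\noindent 3. In case (I), $\trho\equiv\rho_f$, $\dv\tu=0$ in $\Omega$, and the pressure extends to $\tp\in L^2(0,T;H^3(\R^d))$. In case (C), the density extends so that $\inf\trho>0$ and $\trho-1\in L^\infty(0,T;H^3(\R^d))\cap H^1(0,T;H^2(\R^d))$, and $\tp=\trho^\gamma$.
\end{defi}

\begin{remark}\label{rem:CS}
The solutions of \cite[Sections 4 and 5]{CS} have this regularity in Lagrangian variables. One extends their velocity, pressure and flow map across $\partial D$, passes to Eulerian variables and cuts off. In $\Omega$, the divergence of the resulting field is supported in $\te(t,\overline Q)$ and has mean zero. It is removed by Bogovski\u\i's integral operator. This operator gains one derivative and can be chosen independent of $t$ on short time intervals, which are then joined by a partition of unity in time.
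\end{remark}

From now on a strong solution is fixed. We write $\tb:=\te|_\Gamma$, $\tP:=DW(\nabla\te)$ and $\ts:=\A\nabla\tu-\tp\,\mathbb I$. The residuals of the extended fields,
\begin{equation}\label{residuals}
r_0:=\partial_t\trho+\dv(\trho\tu),\qquad r:=\trho\,(\partial_t\tu+(\tu\cdot\nabla)\tu)-\dv\ts,
\end{equation}
vanish in $\tilde\Omega_t$. By Sobolev embedding, $\tu,\trho\in\X(\R^d)$, $\partial_t\te\in\X(Q)$, and $\nabla^2\te$ is bounded. Moreover, there is a weight $k\in L^2(0,T)$, $k\ge1$, such that on $\R^d$
\begin{equation}\label{weight}
\|\tu\|_{W^{2,\infty}}+\|\partial_t\tu\|_{W^{1,\infty}}+\|\ts\|_{W^{1,\infty}}+\|r\|_{C^{0,1/2}}+\|r_0\|_{C^{0,1/2}}\le k(t).
\end{equation}

Let $K:=\nabla\te([0,T]\times\overline Q)$. We shall use one of the following two conditions, each with a constant $c_0>0$.
\begin{itemize}
\item[(SQ)] Strong quasiconvexity on $K$: $\int G(F,\nabla\phi)\dd a\ge c_0\int V(\nabla\phi)\dd a$ for all $F\in K$ and $\phi\in C_c^\infty(\R^d;\R^d)$.
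\item[(LH)] The Legendre--Hadamard condition on $K$: $D^2W(F)A:A\ge c_0|A|^2$ for all $F\in K$ and all $A$ of rank one.
\end{itemize}

\section{Estimates for the interface and for the stored energy}

\subsection{Lipschitz interfaces}
We first collect the properties of a single fluid domain. We use Korn's inequality on John domains \cite{ADM,DRS}: if $U$ is a bounded John domain and $w\in H^1(U)$, there is a constant skew matrix $S$ with $\|\nabla w-S\|_{L^2(U)}\le C\|(\nabla w)_{\rm sym}\|_{L^2(U)}$, where $C$ depends only on $d$ and the John constant of $U$.

\begin{lem}\label{lem:domain}
Let $b$ be $L$-admissible with fluid domain $U$, and let $w\in H^1(U;\R^d)$ vanish on $\partial\Omega$. Then
\begin{gather}
\|w\circ b\|_{H^{1/2}(\Gamma)}+\|w\|_{H^1(U)}\le C\|(\nabla w)_{\rm sym}\|_{L^2(U)},\label{korn}\\
\int_U\dv w\dd x=-\int_\Gamma n[b]\cdot(w\circ b)\dd S.\label{gauss}
\end{gather}
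If $(u,\eta)$ satisfies items 1 and 2 of Definition \ref{def:weak}, then $b\in H^1(0,T;H^{1/2}(\Gamma))$, and
\begin{equation}\label{transport}
\Big[\int_{\Omega_s}f\dd x\Big]_0^t=\int_0^t\!\!\int_{\Omega_s}\partial_tf+\dv(fu)\dd x\dd s\qquad\text{for all }f\in\X(\R^d).
\end{equation}
In particular, \eqref{weakmass} also holds in case (I).
\end{lem}

\begin{proof}
The domain $U=\Phi(D)$ is a John domain with a constant that depends only on $D$ and $L$. Composition with $\Phi$ shows that the Poincar\'e and trace inequalities hold on $U$ with uniform constants. Hence there is an infinitesimal rigid motion $w_0$ with $\|w-w_0\|_{H^1(U)}\le C\|(\nabla w)_{\rm sym}\|_{L^2(U)}$. Since $w=0$ on $\partial\Omega$, we have $\|w_0\|_{L^2(\partial\Omega)}\le C\|w-w_0\|_{H^1(U)}$. The left-hand side is a norm on the finite-dimensional space of infinitesimal rigid motions, and \eqref{korn} follows.

The map $\Phi$ has degree one, so $\det\nabla\Phi>0$ a.e. Changing variables gives $\int_U\dv w=\int_D\cof\nabla\Phi:\nabla(w\circ\Phi)$. The analogue of \eqref{piola} on $D$, whose outer normal on $\Gamma$ is $-N$, yields \eqref{gauss}.

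By \eqref{korn}, $\partial_tb=u\circ b$ belongs to $L^2(0,T;H^{1/2}(\Gamma))$. Thus $X:=\Ext b$ lies in $L^\infty(0,T;W^{1,\infty}(Q))\cap H^1(0,T;H^1(Q))$. The degree depends only on boundary values, so for every continuous $f$
\[
\int_Qf(X)\det\nabla X\dd a=\int_\Omega f\dd x-\int_{\Omega_t}f\dd x .
\]
For $f\in\X(\R^d)$ we have
\[
\partial_t\big(f(t,X)\det\nabla X\big)=(\partial_tf)(t,X)\det\nabla X+\cof\nabla X:\nabla\big(f(t,X)\,\partial_tX\big).
\]
By \eqref{piola} and \eqref{gauss}, the integral of the last term over $Q$ is $-\int_{\Omega_t}\dv(fu)$. This proves \eqref{transport}.
\end{proof}

The next lemma compares an admissible interface with the interface of the strong solution.

\begin{lem}\label{lem:two}
Let $t\in[0,T]$, let $b$ be $L$-admissible with fluid domain $U$, and set $\delta:=b-\tb(t)$.
\begin{itemize}
\item[(a)] If $f\in C^{0,1/2}(\R^d)$ vanishes in $\tilde\Omega_t$, then $\|f\|_{L^2(U)}\le C\|f\|_{C^{0,1/2}}\|\delta\|_{L^2(\Gamma)}$.
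\item[(b)] If $\tau\in W^{1,\infty}(\R^d;\R^{d\times d})$ and $Y\in H^{1/2}(\Gamma)$, then
\[
\Big|\int_\Gamma\big(\tau(b)\,n[b]-\tau(\tb)\,n[\tb]\big)\cdot Y\dd S\Big|\le C\|\tau\|_{W^{1,\infty}}\|\delta\|_{H^{1/2}(\Gamma)}\|Y\|_{H^{1/2}(\Gamma)} .
\]
\end{itemize}
\end{lem}

\begin{proof}
Note that $\|\delta\|_{W^{1,\infty}(\Gamma)}\le C$.

(a) Let $x\in U$ with $f(x)\ne0$. Then $x\in\te(t,Q)$ and $x\notin\Phi(\overline Q)$. Therefore $\deg(\te(t),Q,x)=1$ and $\deg(\Phi,Q,x)=0$. It follows that $x$ lies in the range of the homotopy
\[
h(s,a):=\tb(a)+s\,\delta(a),\qquad(s,a)\in[0,1]\times\Gamma .
\]
The Jacobian of $h$ is at most $C|\delta(a)|$. Since $f(\tb(a))=0$, we also have $|f(h(s,a))|^2\le\|f\|_{C^{0,1/2}}^2|\delta(a)|$. The area formula gives the claim.

(b) Put $Y':=\tau(\tb)^\top Y$, so that $\|Y'\|_{H^{1/2}(\Gamma)}\le C\|\tau\|_{W^{1,\infty}}\|Y\|_{H^{1/2}(\Gamma)}$. By \eqref{piola}, the integral equals
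\[
\int_\Gamma\big(\tau(b)-\tau(\tb)\big)n[b]\cdot Y\dd S+\int_Q\big(\cof\nabla(\te+\Ext\delta)-\cof\nabla\te\big):\nabla\Ext Y'\dd a .
\]
The first term is bounded by $C\|\tau\|_{W^{1,\infty}}\|\delta\|_{L^2(\Gamma)}\|Y\|_{L^2(\Gamma)}$. In the second term both gradients are bounded, so the difference of the cofactors is at most $C|\nabla\Ext\delta|$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{A G\aa rding inequality with boundary term}
In the periodic setting, a G\aa rding inequality for quasiconvex energies is due to Koumatos and Spirito \cite{KS}. We need a version with arbitrary Lipschitz boundary values and give a direct proof. Set
\begin{equation}\label{lower}
\mathcal L(\delta):=\|\delta\|_{L^2(Q)}^2+\|\delta\|_{H^{1/2}(\Gamma)}^2 .
\end{equation}

\begin{lem}\label{lem:garding}
Consider the inequality
\begin{equation}\label{garding}
\int_QG(\nabla\te(t),\nabla\delta)\dd a+C_1\mathcal L(\delta)\ge c_1\int_QV(\nabla\delta)+V(\delta)\dd a .
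\end{equation}
\begin{itemize}
\item[(a)] Assume (SQ). For every $M>0$ there are $c_1,C_1>0$ such that \eqref{garding} holds for all $t$ and all $\delta\in W^{1,m}(Q)$ with $\|\delta\|_{L^2(Q)}+\|\delta|_\Gamma\|_{W^{1,\infty}(\Gamma)}\le M$.
\item[(b)] Assume (LH). There are $\varepsilon_1,c_1,C_1>0$ such that \eqref{garding} holds for all $t$ and all $\delta$ with $\|\delta\|_{C^1(\overline Q)}\le\varepsilon_1$.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{Step 1: Zero boundary values.}
Assume (SQ). Let $\phi\in W_0^{1,m}(Q)$ be extended by zero, and let $\ell,\theta\in(0,1)$. Divide $\R^d$ into a grid of cubes $B_j$ of side $\ell$. Choose $\chi_j\in C_c^\infty(B_j;[0,1])$ with $|\nabla\chi_j|\le C/(\theta\ell)$ and $\chi_j=1$ on the concentric cube of side $(1-\theta)\ell$. Let $Z$ be the complement of the union of these smaller cubes. By averaging over translations we can place the grid so that
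\[
\int_ZV(\nabla\phi)\dd a\le d\,\theta\int_QV(\nabla\phi)\dd a .
\]
For each cube that meets $Q$, let $F_j$ be a value of $\nabla\te(t)$ on $B_j\cap Q$. Then $|\nabla\te(t)-F_j|\le C\ell$ on $B_j\cap Q$. The gradients of $\phi$ and $\chi_j\phi$ agree on $B_j\setminus Z$, so \eqref{Gbounds} gives
\[
\int_QG(\nabla\te,\nabla\phi)\ge\sum_j\int_{B_j}G(F_j,\nabla(\chi_j\phi))-C\ell\int_QV(\nabla\phi)-C\int_ZV(\nabla\phi)-C_{\theta,\ell}\int_QV(\phi).
\]
By density, (SQ) applies to $\chi_j\phi$. Hence the sum is at least $c_0\int_{Q\setminus Z}V(\nabla\phi)$. Fixing $\ell$ and $\theta$ small, we obtain
\begin{equation}\label{garding0}
\int_QG(\nabla\te,\nabla\phi)\dd a\ge\frac{c_0}2\int_QV(\nabla\phi)\dd a-C\int_QV(\phi)\dd a .
\end{equation}

\paragraph{Step 2: Proof of (a).}
Write $\delta=\phi+e$ with $e:=\Ext(\delta|_\Gamma)$, so that $\phi\in W_0^{1,m}(Q)$. Since $\|e\|_{W^{1,\infty}}\le CM$,
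\[
\int_QV(\nabla e)+V(e)\dd a\le C\|e\|_{H^1(Q)}^2\le C\|\delta\|_{H^{1/2}(\Gamma)}^2 .
\]
The bound for $\partial_AG$ in \eqref{Gbounds} and Young's inequality give
\[
G(\nabla\te,\nabla\delta)\ge G(\nabla\te,\nabla\phi)-\tfrac{c_0}4V(\nabla\phi)-CV(\nabla e).
\]
Together with \eqref{garding0} and $V(A+B)\le C(V(A)+V(B))$, this shows
\[
\int_QG(\nabla\te,\nabla\delta)\dd a\ge c\int_QV(\nabla\delta)\dd a-C\int_QV(\delta)\dd a-C\|\delta\|_{H^{1/2}(\Gamma)}^2 .
\]
By Ehrling's lemma and $\|\delta\|_{L^2}^m\le M^{m-2}\|\delta\|_{L^2}^2$, we have $\int_QV(\delta)\le\theta\int_QV(\nabla\delta)+C_\theta\|\delta\|_{L^2(Q)}^2$ for every $\theta>0$. This proves (a).

\paragraph{Step 3: Proof of (b).}
Steps 1 and 2 use only \eqref{Gbounds} and (SQ). The function $G_2(F,A):=\frac12D^2W(F)A:A$ satisfies \eqref{Gbounds} with $m=2$. Under (LH) it also satisfies (SQ) with $m=2$, by Plancherel's theorem. Thus \eqref{garding} holds for $G_2$ and $m=2$ whenever $\|\delta\|_{C^1}\le1$. For $|A|\le\varepsilon_1\le1$ we have $|G-G_2|\le C\varepsilon_1|A|^2$ and $V(A)\le2|A|^2$. Choosing $\varepsilon_1$ small proves (b).
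\end{proof}

\section{The relative energy inequality}\label{sec:rel}

\subsection{Derivation of the inequality}
Let $(\rho,u,\eta)$ satisfy items 1--3 of Definition \ref{def:weak}. We set
\[
w:=u-\tu\ \text{ in }\Omega_t,\qquad\delta:=\eta-\te,\quad z:=\tu\circ\eta-\tu\circ\te,\quad y:=\partial_t\delta-z\ \text{ in }Q.
\]
The strong solution satisfies \eqref{noslip}, so
\begin{equation}\label{testpair}
\xi:=\tu,\qquad\psi:=\partial_t\te-\tu\circ\te
\end{equation}
is an admissible pair in \eqref{weakmom}. The corresponding test function in the body is $\varphi=\partial_t\te+z$, as in \eqref{comparison}, and $y=\partial_t\eta-\varphi$. The two no-slip conditions give
\begin{equation}\label{tracevel}
\partial_t(\delta|_\Gamma)=w\circ b+z|_\Gamma .
\end{equation}
With $H(\rho|\trho):=H(\rho)-H(\trho)-H'(\trho)(\rho-\trho)$, the relative energy is
\[
\cR:=\int_{\Omega_t}\frac\rho2|w|^2+H(\rho|\trho)\dd x+\int_Q\frac{\rho_s}2|y|^2+G(\nabla\te,\nabla\delta)\dd a .
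\]

To cover the regularized system by the same computation, we allow an additional energy, dissipation and force in the body.

\begin{defi}[Perturbed solutions]\label{def:pert}
Let $\cE_*\in L^\infty(0,T)$ be nonnegative, with a given initial value $\cE_*(0)\ge0$, and let $\cD_*,g\in L^1(0,T)$ with $\cD_*\ge0$. We call $(\rho,u,\eta)$ a \emph{perturbed solution} if
\begin{itemize}
\item items 1--3 of Definition \ref{def:weak} hold;
\item \eqref{weakmom} holds for the pair \eqref{testpair}, with $-\int_0^tg\dd s$ added to the right-hand side;
\item \eqref{weakenergy} holds for $\cE+\cE_*$ and $\cD+\cD_*$.
\end{itemize}
\end{defi}

A weak solution is a perturbed solution with $\cE_*=\cD_*=g=0$.

\begin{prop}\label{prop:rei}
Every perturbed solution satisfies, for a.e.\ $t$,
\begin{equation}\label{rei}
\big[\cR+\cE_*\big]_0^t+\int_0^t\Big(\int_{\Omega_s}\A\nabla w:\nabla w\dd x+\cD_*\Big)\dd s\le\int_0^t\big(I_{\rm f}+I_{\rm s}+I_\Gamma+g\big)\dd s,
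\end{equation}
where
\begin{align*}
I_{\rm f}&:=-\int_{\Omega_t}\rho w\cdot(w\cdot\nabla)\tu+(\gamma-1)H(\rho|\trho)\dv\tu+r\cdot w\dd x\\
&\qquad+\int_{\Omega_t}(\trho-\rho)\Big(\frac{r+\dv\A\nabla\tu}{\trho}\cdot w+H''(\trho)\,r_0\Big)\dd x,\\
I_{\rm s}&:=\int_Q\partial_FG(\nabla\te,\nabla\delta):\nabla\partial_t\te+\partial_AG(\nabla\te,\nabla\delta):\nabla z-\rho_s\,y\cdot\partial_tz\dd a,\\
I_\Gamma&:=\int_\Gamma\big(\ts(b)\,n[b]-\ts(\tb)\,n[\tb]\big)\cdot(w\circ b)\dd S .
\end{align*}
In case (I) the terms that contain $H$ or $\trho-\rho$ vanish.
\end{prop}

\begin{proof}
In case (C) we have $H(\rho|\trho)=H(\rho)-\rho H'(\trho)+\tp$, and therefore
\begin{equation}\label{expand}
\begin{aligned}
\cR=\cE&-\Big(\int_{\Omega_t}\rho u\cdot\tu+\int_Q\rho_s\partial_t\eta\cdot\varphi\Big)+\int_{\Omega_t}\rho\Big(\frac{|\tu|^2}2-H'(\trho)\Big)+\int_{\Omega_t}\tp\\
&+\int_Q\frac{\rho_s}2|\varphi|^2-\int_Q\big(W(\nabla\te)+\tP:\nabla\delta\big).
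\end{aligned}
\end{equation}
In case (I) the same formula holds without $H'(\trho)$ and $\tp$. We express the increments of the four terms in the first line by \eqref{weakenergy}, \eqref{weakmom}, \eqref{weakmass} and \eqref{transport}, and we differentiate the second line directly. Apart from $\cE_*$, $\cD_*$ and $g$, this produces integrals over the fluid and over the body, which we collect separately.

\paragraph{Step 1: The terms in the fluid.}
Write $\mathrm D_t:=\partial_t+\tu\cdot\nabla$. In case (C) the integrand over $\Omega_t$ is
\begin{equation}\label{fluidterms}
\begin{aligned}
&-\A\nabla u:\nabla w-\rho w\cdot(w\cdot\nabla)\tu-\rho w\cdot\big(\mathrm D_t\tu+\nabla H'(\trho)\big)+\dv(\tp w)\\
&\qquad+\Big\{\mathrm D_t\tp-\rho\,\mathrm D_tH'(\trho)+(\tp-\rho^\gamma)\dv\tu\Big\}.
\end{aligned}
\end{equation}
We have $\mathrm D_t\trho=r_0-\trho\dv\tu$ and $\mathrm D_t\tp=\trho H''(\trho)\mathrm D_t\trho$. Hence the expression in braces equals
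\[
(\trho-\rho)H''(\trho)\,r_0-(\gamma-1)H(\rho|\trho)\dv\tu .
\]
By \eqref{residuals}, $\trho\,(\mathrm D_t\tu+\nabla H'(\trho))=r+\dv\A\nabla\tu$. Moreover,
\[
-\A\nabla\tu:\nabla w-w\cdot\dv\A\nabla\tu+\dv(\tp w)=-\dv(\ts^\top w).
\]
Using \eqref{gauss}, we find that the integral of \eqref{fluidterms} over $\Omega_t$ is
\begin{equation}\label{fluidsum}
-\int_{\Omega_t}\A\nabla w:\nabla w\dd x+I_{\rm f}+\int_\Gamma\ts(b)\,n[b]\cdot(w\circ b)\dd S .
\end{equation}
In case (I) the integrand is $-\A\nabla u:\nabla w-\rho w\cdot(w\cdot\nabla)\tu-w\cdot(r+\dv\ts)$. Since $\dv w=0$, we have $\A\nabla\tu:\nabla w=\ts:\nabla w$, and we arrive at \eqref{fluidsum} again.

\paragraph{Step 2: The terms in the body.}
These are
\begin{equation}\label{solidterms}
\int_Q-\rho_s\,y\cdot\partial_t\varphi+DW(\nabla\eta):\nabla\varphi-\tP:\nabla\partial_t\te\dd a-\frac{\mathrm d}{\mathrm dt}\int_Q\tP:\nabla\delta\dd a .
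\end{equation}
The gradient $\nabla\delta$ need not be differentiable in time. However,
\[
\int_Q\tP:\nabla\delta\dd a=\int_\Gamma\tP N\cdot\delta\dd S-\int_Q\dv\tP\cdot\delta\dd a,
\]
and the right-hand side is absolutely continuous. Indeed, $\tP\in W^{1,\infty}(0,T;H^1(Q))$, $\delta\in W^{1,\infty}(0,T;L^2(Q))$ and $\delta|_\Gamma\in H^1(0,T;H^{1/2}(\Gamma))$. We use $\partial_t\delta=y+z$ in $Q$, \eqref{tracevel} on $\Gamma$, and $\dv\tP=\rho_s\partial_t^2\te$. After integrating the terms with $\partial_t\tP$ and with $z$ by parts again, we get
\[
\frac{\mathrm d}{\mathrm dt}\int_Q\tP:\nabla\delta\dd a=\int_Q\partial_t\tP:\nabla\delta+\tP:\nabla z-\rho_s\partial_t^2\te\cdot y\dd a+\int_\Gamma\tP N\cdot(w\circ b)\dd S .
\]
Here $\partial_t\tP:\nabla\delta=D^2W(\nabla\te)\nabla\delta:\nabla\partial_t\te$. Inserting $\varphi=\partial_t\te+z$, we see that \eqref{solidterms} equals
\begin{equation}\label{solidsum}
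I_{\rm s}-\int_\Gamma\tP N\cdot(w\circ b)\dd S .
\end{equation}
By \eqref{traction}, $\tP N=\ts(\tb)\,n[\tb]$. Adding \eqref{fluidsum} and \eqref{solidsum} gives \eqref{rei}.
\end{proof}

\subsection{The stability estimate}
The relative energy $\cR$ may be negative. We measure the distance between the two solutions by
\begin{equation}\label{distance}
\cN(t):=\int_{\Omega_t}\rho|u-\tu|^2+H(\rho|\trho)\dd x+\int_Q|\partial_t\delta|^2+V(\nabla\delta)+V(\delta)\dd a .
\end{equation}

\begin{prop}\label{prop:stab}
Let $(\rho,u,\eta)$ be a perturbed solution on $[0,T']$, $T'\le T$, and let $\kappa\ge0$. Assume that $\delta(t)$ satisfies \eqref{garding} and that
\begin{equation}\label{gbound}
g\le\tfrac12\cD_*+C_2\,k\,(\cE_*+\kappa)
\end{equation}
for a.e.\ $t$. Then, for a.e.\ $t\in(0,T')$,
\begin{equation}\label{stab}
\cN(t)+\cE_*(t)+\int_0^t\|u-\tu\|_{H^1(\Omega_s)}^2+\cD_*\dd s\le C\big(\cN(0)+\cE_*(0)+\kappa\big).
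\end{equation}
The constant depends on the perturbed solution only through $L$, $c_1$, $C_1$ and $C_2$.
\end{prop}

\begin{proof}
Throughout, $\|w\|$ denotes the norm in $H^1(\Omega_t)$. By the trace theorem, $\mathcal L(\delta)\le C\cN$.

\paragraph{Step 1: The terms in the body.}
We have
\begin{align*}
\nabla z&=\nabla\tu(\eta)\nabla\delta+\big(\nabla\tu(\eta)-\nabla\tu(\te)\big)\nabla\te,\\
\partial_tz&=\nabla\tu(\eta)\partial_t\delta+\big(\nabla\tu(\eta)-\nabla\tu(\te)\big)\partial_t\te+\partial_t\tu(\eta)-\partial_t\tu(\te).
\end{align*}
Since $\nabla\tu$ is bounded, \eqref{weight} gives
\begin{equation}\label{zbounds}
|z|\le C|\delta|,\qquad|\nabla z|\le C(|\nabla\delta|+k|\delta|),\qquad|\partial_tz|\le C(|\partial_t\delta|+k|\delta|).
\end{equation}
With \eqref{Gbounds} and Young's inequality we conclude that $|I_{\rm s}|\le Ck\,\cN$.

\paragraph{Step 2: The terms on the interface and in the fluid.}
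Lemma \ref{lem:two}, \eqref{weight} and \eqref{korn} yield
\[
|I_\Gamma|\le Ck\,\cN^{1/2}\|w\|,\qquad\|r\|_{L^2(\Omega_t)}+\|r_0\|_{L^2(\Omega_t)}\le Ck\,\cN^{1/2}.
\]
So the first integral in $I_{\rm f}$ is at most $C\cN+Ck\,\cN^{1/2}\|w\|$. The second integral occurs only in case (C), and we split it as in \cite{FJN}. On $\{\rho\le2\sup\trho\}$ we have $|\rho-\trho|^2\le CH(\rho|\trho)$, and this set contributes at most $Ck\,\cN^{1/2}\|w\|+Ck\,\cN$. On the complement we have $\rho\le CH(\rho|\trho)$, and the integrand is at most
\[
Ck\,\rho\,(|w|+1)\le Ck\big(\rho|w|^2+H(\rho|\trho)\big).
\]
Altogether,
\begin{equation}\label{Ibound}
I_{\rm f}+I_{\rm s}+I_\Gamma\le Ck\big(\cN+\cN^{1/2}\|w\|\big).
\end{equation}

\paragraph{Step 3: Coercivity and conclusion.}
Set
\[
\mathcal F:=\cR+C_1\mathcal L(\delta)+\cE_* .
\]
By \eqref{garding}, \eqref{Gbounds} and $|y-\partial_t\delta|\le C|\delta|$, we have $c(\cN+\cE_*)\le\mathcal F\le C(\cN+\cE_*)$. The upper bound does not use \eqref{garding} and also holds at $t=0$. From \eqref{tracevel}, \eqref{korn} and \eqref{zbounds} we obtain
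\[
\frac{\mathrm d}{\mathrm dt}\mathcal L(\delta)\le C\cN+C\|\delta\|_{H^{1/2}(\Gamma)}\big(\|w\|+\|z\|_{H^1(Q)}\big)\le Ck\big(\cN+\cN^{1/2}\|w\|\big).
\]
We integrate this, multiply by $C_1$ and add it to \eqref{rei}. By Assumption \ref{ass:visc} and \eqref{korn}, the viscous term in \eqref{rei} is at least $c\|w\|^2$. Using \eqref{Ibound}, \eqref{gbound} and Young's inequality, we get
\[
\mathcal F(t)+\int_0^tc\|w\|^2+\tfrac12\cD_*\dd s\le\mathcal F(0)+C\int_0^tk^2(\mathcal F+\kappa)\dd s .
\]
The function $\mathcal F$ is bounded by the energy inequality, and $k^2\in L^1(0,T)$. Gronwall's lemma gives \eqref{stab}.
\end{proof}

\section{Weak--strong uniqueness for the non-regularized system}

\begin{theorem}\label{thm:ws}
In case (I) or (C), let $(\trho,\tu,\tp,\te)$ be a strong solution on $[0,T]$, and assume (SQ). For all $L,M>0$ there is $C>0$ such that every weak solution with interface constant $L$ and $\cN(0)\le M$ satisfies
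\begin{equation}\label{wsest}
\operatorname*{ess\,sup}_{0<t<T}\cN(t)+\int_0^T\|u-\tu\|_{H^1(\Omega_t)}^2\dd t\le C\,\cN(0).
\end{equation}
In particular, if the two solutions have the same initial data, then $\eta=\te$, $\Omega_t=\tilde\Omega_t$, and $(\rho,u)=(\trho,\tu)$ a.e.\ in the fluid.
\end{theorem}

\begin{proof}
The bound $\cN(0)\le M$ gives $\cE(0)+\|\delta(0)\|_{L^2(Q)}\le C$. By \eqref{weakenergy}, $\|\partial_t\eta\|_{L^2(Q)}\le C$, and hence $\|\delta(t)\|_{L^2(Q)}\le C$ on $[0,T]$. Since $b(t)$ is $L$-admissible, also $\|\delta(t)|_\Gamma\|_{W^{1,\infty}(\Gamma)}\le C$. Lemma \ref{lem:garding}(a) gives \eqref{garding}, and Proposition \ref{prop:stab} with $\cE_*=\cD_*=g=0$ and $\kappa=0$ gives \eqref{wsest}. If $\cN(0)=0$, then $\delta$, $w$ and $H(\rho|\trho)$ vanish.
\end{proof}

\begin{remark}[Admissible stored energies]
(1) Let $W(F)=c\,(1+|F|^2)^{m/2}+W_0(F)$ satisfy Assumption \ref{ass:W}, with $c>0$ and $W_0$ quasiconvex, for instance polyconvex. Then (SQ) holds on every compact set. Thus Theorem \ref{thm:ws} applies at arbitrarily large strains.

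(2) Suppose that $W=0$ on $SO(d)$ and $W(F)\ge c\,V(\dist(F,SO(d)))$. Then (SQ) holds on a neighbourhood of $SO(d)$, without any convexity assumption. Indeed, for $R\in SO(d)$ we have $G(R,A)=W(R+A)$. On a cube containing the support of $\phi$, the rigidity estimate of \cite{FJM} provides a rotation $R'$ with
\[
\int|R+\nabla\phi-R'|^2\le C\int\dist^2(R+\nabla\phi,SO(d)),
\]
where $C$ depends only on $d$. The left-hand side is at least $\int|\nabla\phi|^2$, because $\nabla\phi$ has mean zero. Since $|A|^m\le C(|A|^2+\dist^m(R+A,SO(d)))$, we obtain (SQ) on $SO(d)$. The bound for $\partial_FG$ in \eqref{Gbounds} extends it to a neighbourhood.

(3) The Saint Venant--Kirchhoff energy falls under (2), with $m=4$, after adding a smooth Lipschitz function of $\det F$ that vanishes for $\det F\ge0$ and is positive for $\det F<0$. This does not change the equations for orientation-preserving deformations. By Remark \ref{rem:CS}, the solution of \cite{CS} is therefore unique among orientation-preserving weak solutions in the sense of Definition \ref{def:weak}, as long as its own strain stays below a fixed threshold.
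\end{remark}

\section{Convergence result for the regularized system $\kappa\to0$}

\subsection{Weak solutions of the regularized system}
Fix $q>d$, $\alpha>0$ and $\beta\ge0$. For $\kappa\in(0,1]$ we give the body the additional energy and dissipation
\[
\cE_\kappa:=\kappa\int_Q\frac1q|\nabla^2\eta|^q+(\det\nabla\eta)^{-\alpha}\dd a,\qquad
\cD_\kappa:=\kappa\int_Q|\partial_t(\nabla\eta^\top\nabla\eta)|^2+\beta|\partial_t\eta|^2\dd a .
\]
For $\beta=0$ these are the model terms of \cite{BKS,BrKS}. The corresponding force is
\begin{align*}
\langle\mathcal G_\kappa,\varphi\rangle:=\kappa\int_Q&|\nabla^2\eta|^{q-2}\nabla^2\eta\cdot\nabla^2\varphi-\alpha(\det\nabla\eta)^{-\alpha-1}\cof\nabla\eta:\nabla\varphi\\
&+\partial_t(\nabla\eta^\top\nabla\eta):(\nabla\eta^\top\nabla\varphi+\nabla\varphi^\top\nabla\eta)+\beta\,\partial_t\eta\cdot\varphi\dd a .
\end{align*}

\begin{defi}[Weak solutions for $\kappa>0$]\label{def:reg}
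A \emph{weak solution of the regularized system} on $[0,T']$ is defined as in Definition \ref{def:weak}, with the following changes.
\begin{itemize}
\item In place of $L$-admissibility, $\eta\in L^\infty(0,T';W^{2,q}(Q))\cap H^1(0,T';H^1(Q))$, each $\eta(t):\overline Q\to\Omega$ is injective with $\det\nabla\eta(t)>0$, and $\Omega_t:=\Omega\setminus\eta(t,\overline Q)$.
\item The term $-\int_0^t\langle\mathcal G_\kappa,\varphi\rangle\dd s$ is added to the right-hand side of \eqref{weakmom}. The test functions satisfy in addition $\xi\in L^2(0,T';W^{2,q}(\Omega))$ and $\psi\in L^2(0,T';W^{2,q}(Q))$.
\item The inequality \eqref{weakenergy} holds for $\cE+\cE_\kappa$ and $\cD+\cD_\kappa$.
\end{itemize}
\end{defi}

Such a deformation belongs to $C([0,T'];C^1(\overline Q))$. The energy inequality alone gives no bound on the interface that is uniform in $\kappa$.

\subsection{The limit passage}
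\begin{theorem}\label{thm:limit}
In case (I) or (C), let $(\trho,\tu,\tp,\te)$ be a strong solution on $[0,T]$. Assume (LH) and $\partial_t\te\in L^\infty(0,T;W^{2,q}(Q))$; the latter is automatic for $q\le6$. Then there are $c_*,C>0$ with the following property. Let $\kappa\in(0,1]$ and $T'\le T$, and let $(\rho,u,\eta)$ be a weak solution of the regularized system on $[0,T']$ with
\begin{equation}\label{prepared}
e_\kappa:=\cN(0)+\cE_\kappa(0)+\kappa\le c_*\kappa^{d/q}.
\end{equation}
Then
\begin{gather}
\operatorname*{ess\,sup}_{0<t<T'}(\cN+\cE_\kappa)+\int_0^{T'}\|u-\tu\|_{H^1(\Omega_t)}^2\dd t\le Ce_\kappa,\label{rate}\\
\sup_{0\le t\le T'}\|\eta-\te\|_{C^1(\overline Q)}\le C\big(e_\kappa\kappa^{-d/q}\big)^\vartheta,\qquad\vartheta:=\frac1{2+d-2d/q}.\label{C1rate}
\end{gather}
\end{theorem}

\begin{proof}
\textbf{Step 1: A neighbourhood of the strong solution.}
Let $\|\delta\|_{C^1(\overline Q)}\le\varepsilon_0$. Extend $\delta$ to a function $\delta^e$ on $\overline\Omega$ that vanishes on $\partial\Omega$ and has Lipschitz constant at most $C\varepsilon_0$. If $\varepsilon_0$ is small, then $\tilde\Phi_t+\delta^e$ is $L$-bi-Lipschitz for a fixed $L$. It is injective and equals the identity on $\partial\Omega$, so by degree theory it is a homeomorphism of $\overline\Omega$. Consequently $\te(t)+\delta$ embeds $\overline Q$ into $\Omega$, and its trace is $L$-admissible with fluid domain $\Omega\setminus(\te(t)+\delta)(\overline Q)$. We fix $\varepsilon_0\le\varepsilon_1$ so small that this holds and that $\det\nabla(\te+\delta)\ge c>0$.

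\paragraph{Step 2: The estimate inside this neighbourhood.}
Suppose that $\|\delta(t)\|_{C^1}\le\varepsilon_0$ on $[0,t_1]$. By Step 1, $(\rho,u,\eta)$ is a perturbed solution on $[0,t_1]$ with
\[
\cE_*=\cE_\kappa,\qquad\cD_*=\cD_\kappa,\qquad g=\langle\mathcal G_\kappa,\varphi\rangle,
\]
where $\varphi$ is given by \eqref{comparison}. Lemma \ref{lem:garding}(b) gives \eqref{garding}. Since $\nabla\eta$ is bounded, the chain rule yields
\[
\|\varphi\|_{W^{1,\infty}(Q)}\le C,\qquad\|\nabla^2\varphi\|_{L^q(Q)}\le C\big(k+\|\nabla^2\eta\|_{L^q(Q)}\big).
\]
Hence
\[
|g|\le C\kappa\|\nabla^2\eta\|_{L^q}^{q-1}\big(k+\|\nabla^2\eta\|_{L^q}\big)+C\kappa+C\sqrt{\kappa\cD_\kappa}\le\tfrac12\cD_\kappa+Ck(\cE_\kappa+\kappa).
\]
This is \eqref{gbound}. Proposition \ref{prop:stab} gives \eqref{rate} on $[0,t_1]$, with a constant independent of $t_1$ and $\kappa$.

\paragraph{Step 3: Continuation.}
At any time at which $\cN+\cE_\kappa\le Ce_\kappa$, we have
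\[
\|\delta\|_{H^1(Q)}\le Ce_\kappa^{1/2},\qquad\|\delta\|_{W^{2,q}(Q)}\le C(e_\kappa/\kappa)^{1/q},
\]
where we used $e_\kappa\ge\kappa$ and may assume $e_\kappa\le1$. The Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
\|\delta\|_{C^1}\le C\|\delta\|_{H^1}^{1-d\vartheta}\|\delta\|_{W^{2,q}}^{d\vartheta}\le C\big(e_\kappa\kappa^{-d/q}\big)^\vartheta\le Cc_*^\vartheta,
\end{equation}
because $(1-d\vartheta)/2+d\vartheta/q=\vartheta$. Choose $c_*$ so that the right-hand side is at most $\varepsilon_0/2$.

Estimate \eqref{GN} holds at $t=0$. Let $t_1\in(0,T']$ be maximal with $\|\delta\|_{C^1}\le\varepsilon_0$ on $[0,t_1]$. By Step 2, \eqref{GN} holds for a.e.\ $t\le t_1$, and by continuity for all $t\le t_1$. Thus $\|\delta(t_1)\|_{C^1}\le\varepsilon_0/2$, which forces $t_1=T'$. This proves \eqref{rate} and \eqref{C1rate}.
\end{proof}

\subsection{Application to the solutions of Breit, Kampschulte and Schwarzacher}
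The existence theory uses test functions that are smooth across the interface. In case (C) these suffice.

\begin{lem}\label{lem:density}
Consider case (C), with $\gamma\ge3/2$ if $d=3$. In Definition \ref{def:reg} it is enough to require the momentum balance for $\psi=0$ and $\xi\in C_c^\infty([0,T']\times\Omega)$.
\end{lem}

\begin{proof}
Choose $\lambda\in(2,\infty)$ with $1/\gamma+2/\lambda\le1$, and with $\lambda=6$ if $d=3$. By Sobolev embedding, $u$ and $\partial_t\eta$ are in $L^2_tL^\lambda$, and $\rho u$ is in $L^2_tL^{\lambda'}$. Moreover, $\rho|u|^2+\rho^\gamma\in L^\infty_tL^1$, and composition with $\eta(t)$ is bounded on $W^{2,q}$ uniformly on $[0,T']$. By mollification, the balance therefore holds for $\psi=0$ and all $\xi$ with compact support in $[0,T']\times\Omega$ such that
\begin{equation}\label{class}
\nabla\xi\in L^\infty,\qquad\xi\in L^2_tW^{2,q},\qquad\partial_t\xi\in L^2_tL^\lambda .
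\end{equation}

Now let $(\xi,\psi)$ be as in Definition \ref{def:reg}. Extend $\eta$ and $\psi$ to $\R^d$ by a fixed linear Sobolev extension operator. Since $\eta\in C([0,T'];C^1)$, there is a neighbourhood of $\overline Q$ on which every $\eta(t)$ is a diffeomorphism into $\Omega$, with uniform bounds. Let $\chi_h$ be a smooth cut-off that equals $1$ on $\overline Q$ and vanishes outside its $h$-neighbourhood. Let $\zeta_h\in C_c^\infty(\Omega)$ equal $1$ at distance at least $h$ from $\partial\Omega$. Both take values in $[0,1]$ and have gradients bounded by $C/h$. Set
\[
\xi_h:=\zeta_h\xi+(\chi_h\psi)\circ\eta^{-1}.
\]
For small $h$ this field satisfies \eqref{class}, and $\xi_h\circ\eta=\xi\circ\eta+\psi$ in $Q$. So the terms in the body do not depend on $h$.

Each point of the fluid has a neighbourhood on which $\xi_h=\xi$ for small $h$. The gradients $\nabla\xi_h$ are bounded uniformly in $h$, because $\xi$ vanishes on $\partial\Omega$ and $\psi$ vanishes on $\Gamma$. For the same reason,
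\[
|\partial_t\xi_h|\le|\partial_t\xi|+(|\partial_t\psi|+C|\partial_t\eta|)\circ\eta^{-1},
\]
and the right-hand side belongs to $L^2_tL^\lambda$. Dominated convergence gives the balance for $(\xi,\psi)$.
\end{proof}

We recall the existence result \cite[Theorem 1.1 and Section 2.3]{BrKS} in the form in which we use it. Consider case (C) with a Newtonian stress with positive shear and bulk viscosities. Let $W$ be the Saint Venant--Kirchhoff energy, and let
\begin{equation}\label{BrKSass}
\gamma>\frac{2d(d-1)}{3d-2},\qquad\alpha>\frac{dq}{q-d},\qquad\beta>0 .
\end{equation}
Then, for finite-energy data without contact, there is a weak solution on an interval $[0,T_*)$. Here $T_*=T$, or $T_*<T$ is the first time at which the body touches itself or $\partial\Omega$. On every $[0,T']\subset[0,T_*)$ it satisfies Definition \ref{def:reg}, with the momentum balance in the form of Lemma \ref{lem:density}. The condition $\beta>0$ is included because our body is nowhere clamped. It ensures that $\cD_\kappa$ controls $\|\partial_t\eta\|_{H^1(Q)}^2$, which is hypothesis R3 of \cite{BrKS}; see also (R.3) in \cite{CKS}.

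\begin{cor}\label{cor:BrKS}
In this setting, let a strong solution on $[0,T]$ be given as in Theorem \ref{thm:limit}. Let $(\rho_\kappa,u_\kappa,\eta_\kappa)$ be any solution from \cite{BrKS} with the same initial data. If $\kappa$ is small enough, then $T_*=T$, and
\[
\|\eta_\kappa-\te\|_{L^\infty_tH^1(Q)}+\|\partial_t(\eta_\kappa-\te)\|_{L^\infty_tL^2(Q)}+\|u_\kappa-\tu\|_{L^2_tH^1(\Omega_t)}+\|H(\rho_\kappa|\trho)\|_{L^\infty_tL^1(\Omega_t)}^{1/2}\le C\sqrt\kappa .
\]
Moreover, $\eta_\kappa\to\te$ in $C([0,T];C^1(\overline Q))$.
\end{cor}

\begin{proof}
We have $\cN(0)=0$ and $\cE_\kappa(0)\le C\kappa$. Thus $e_\kappa\le C\kappa$, and \eqref{prepared} holds for small $\kappa$ because $q>d$. For $d=3$, \eqref{BrKSass} gives $\gamma>12/7$, so Lemma \ref{lem:density} applies. Hence Theorem \ref{thm:limit} applies on every $[0,T']$ with $T'<T_*$. By continuity, $\|\eta_\kappa(T_*)-\te(T_*)\|_{C^1}\le\varepsilon_0$. By Step 1 of the proof of that theorem, $\eta_\kappa(T_*)$ embeds $\overline Q$ into $\Omega$. So there is no contact at $T_*$, and $T_*=T$. The estimates follow from \eqref{rate} and \eqref{C1rate}.
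\end{proof}

\begin{remark}
In case (I) the cut-off in Lemma \ref{lem:density} destroys the constraint $\dv\xi=0$. Theorem \ref{thm:limit} holds for all incompressible solutions in the sense of Definition \ref{def:reg}, but we have not shown that the solutions of \cite{BKS} satisfy the momentum balance for this larger class of test functions.
\end{remark}

\end{document}
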